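# Nielsen realisation in finite covers, without a gap hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Nielsen realisation problem up to finite covers for orientation preserving symmetries of prime order of a closed aspherical manifold with residually finite hyperbolic fundamental group. The dimension is at least six, and the expected fixed sets are assumed to be aspherical PL manifolds of codimension at least three. There is no gap hypothesis, and involutions are allowed. More generally, we construct cocompact manifold models for finite index subgroups of semifree extensions. The main new ingredient is an unstable normal spherical fibration of a fixed set, which we extract from the geometry of the group at infinity.

## 1 Introduction

By a theorem of Kerckhoff [Ker83], answering a question of Nielsen, every finite group of mapping classes of a closed hyperbolic surface comes from a group action. For aspherical manifolds of higher dimension, the problem is usually studied in the following form, which Davis–Lück [DL24] call the Manifold Model Question. By a *cocompact manifold model* for a group $\Gamma$ we mean a manifold with a proper cocompact $\Gamma$-action which is equivariantly homotopy equivalent to the universal space $E_{\mathrm{Fin}}\Gamma$.

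**Question 1.1.** Let $M$ be a closed aspherical manifold with fundamental group $\pi$, and let
$$1\to\pi\to\Gamma\to G\to1 \tag{1}$$
be an extension with $G$ finite. Does $\Gamma$ have a cocompact manifold model?

Counterexamples were given by Davis–Leary [DL03] and by Block–Weinberger [BW08], the latter using Cappell's UNil groups. The positive results for hyperbolic $\pi$ all require small fixed sets. Davis–Lück [DL24], building on Lück [Lüc22], treat isolated fixed points under a homological Condition (H). Hilman–Kirstein–Kremer [HKK24] remove that condition for $G=C_p$ with $p$ odd, and raise the problem of reaching nondiscrete fixed sets. The strongest result in this direction is due to Kremer [Kre26]. It covers $G=C_p$ with $p$ odd, provided the expected fixed sets are PL manifolds of dimension at most $(\dim M-2)/2$.

This bound is a *gap hypothesis*. It enters through the work of Kirstein–Kremer [KK25], where it is needed to construct the homotopy type of the complement of the fixed set. In this article we show that both the gap hypothesis and the exclusion of the prime $2$ disappear in a finite cover.

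Call $\Gamma$ *semifree* if every nontrivial finite subgroup lies in a unique maximal finite subgroup. This is Condition (M) of [DL24], and it is automatic when $G$ has prime order. For a maximal finite subgroup $F$ we write $H_F$ for its normaliser and $W_F=H_F/F$ for its Weyl group.

**Theorem A.** *Consider an extension (1) in which $M$ is oriented of dimension $n\ge6$ and $G$ acts trivially on $H_n(M)$. Suppose that*

1. *$\pi$ is hyperbolic and residually finite;*
2. *$\Gamma$ is semifree;*
3. *for each nontrivial maximal finite subgroup $F$, the group $W_F$ is the fundamental group of a closed aspherical PL manifold $N_F$ of dimension $k_F\le n-3$, and $|F|$ is square-free if $k_F>0$.*

*Then there is a finite index subgroup $\pi'\le\pi$, normal in $\Gamma$, such that for every finite subgroup $F_0\le\Gamma$ the group $\pi'F_0$ has a cocompact manifold model with locally flat fixed sets. In particular, the outer action of $F_0$ on $\pi'$ is realised by an action on the corresponding finite cover of $M$.*

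Some condition like (3) is needed, since a fixed set which is a manifold yields a closed aspherical manifold after dividing by the Weyl group. For cubulated groups we obtain an exact criterion, which involves only the automorphism one wants to realise.

**Corollary 1.2.** *Let $M$ be a closed oriented aspherical manifold of dimension $n\ge6$ whose fundamental group $\pi$ is hyperbolic and acts properly and cocompactly on a CAT(0) cube complex. Let $\varphi$ be an orientation preserving automorphism of $\pi$ of prime order $p$. Suppose that its fixed subgroup $W$ has cohomological dimension at most $n-3$ and different from $4$. Then the following are equivalent.*

1. *A finite index subgroup of $W$ is the fundamental group of a closed aspherical manifold.*
2. *A finite index subgroup of $\pi\rtimes\langle\varphi\rangle$ containing $\varphi$ has a cocompact manifold model in which the fixed set of $\varphi$ is a manifold.*

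*If they hold, then $\varphi$ is induced by a homeomorphism of period $p$ of a finite cover of $M$.*

We do not claim that $\Gamma$ itself has a manifold model, so Theorem A does not contain Kremer's theorem, which needs no cover in its range. Fixed sets of codimension at most two, and groups which are not semifree, are also not treated.

### 1.1 Poincaré complements

From now on, $\Gamma$ is as in Theorem A. Let $\mathcal M$ be the set of its nontrivial maximal finite subgroups, with the conjugation action. The stabiliser of $F$ is $H_F$.

A pair $(\Lambda,\mathcal N)$ is *admissible* if $\Lambda\le\Gamma$ has finite index and $\mathcal N\subseteq\mathcal M$ is a $\Lambda$-invariant subset containing every $F$ with $F\cap\Lambda\ne1$. The space $\mathcal N_{h\Lambda}$ is then a finite disjoint union of spaces $B(H_F\cap\Lambda)$.

**Definition 1.3.** A *Poincaré complement* for an admissible pair $(\Lambda,\mathcal N)$ is a pushout of spaces
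$$\begin{array}{ccc}\partial Q&\longrightarrow&Q\\ \downarrow&&\downarrow\\ \mathcal N_{h\Lambda}&\longrightarrow&B\Lambda\end{array}\tag{2}$$
in which $(Q,\partial Q)$ is a finite oriented Poincaré pair of dimension $n$, and the left map has fibre $S^{n-k_F-1}$ over the component of $F$.

This is a version of the isovariant structures of [KK25]. As the fibres are simply connected, both vertical maps are equivalences on fundamental groupoids. A Poincaré complement pulls back to one for $(\Lambda',\mathcal N)$ whenever $\Lambda'\le\Lambda$ has finite index. The heart of the article is the following.

**Theorem B** (cf. §4). *Every finite subgroup of $\Gamma$ lies in a group $\Lambda$ for which some admissible pair $(\Lambda,\mathcal N)$ has a Poincaré complement.*

In place of desuspending a stable normal fibration, which is where a gap hypothesis would be needed, we read off the unstable one at infinity. By coarse Alexander duality, as in Kapovich–Kleiner [KK05], the complements of larger and larger neighbourhoods of $H_F$ have the cohomology of a sphere in the limit. We show that one of them maps equivariantly to an actual sphere. Residual finiteness then lets us make the neighbourhoods for different $F$ disjoint.

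**Theorem C** (cf. §5.1). *Let $(Q,\partial Q)$ be a Poincaré complement for $(\Lambda,\mathcal N)$ and let $F_0\le\Lambda$ be finite. Then there is a finite index subgroup $\Lambda'\le\Lambda$ containing $F_0$ for which the corresponding cover of $(Q,\partial Q)$ is homotopy equivalent to a compact manifold with boundary. If $\Lambda$ contains no involution, one can take $\Lambda'=\Lambda$.*

**Theorem D** (cf. §5.2). *If $(\Lambda,\mathcal N)$ has a Poincaré complement which is a compact manifold with boundary, then $\Lambda$ has a cocompact manifold model with locally flat fixed sets.*

The route from a complement to an action, through the total surgery obstruction and then approximate fibrations, is that of [Kre26], whose surgery step extends [DL24]. What we add to it is the removal of the UNil obstruction in a cover. The idea that transfers kill UNil classes goes back to Farrell [Far79].

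*Proof of Theorem A.* By Theorems B, C and D, every finite subgroup $F_0$ lies in a finite index subgroup $\Lambda_{F_0}$ with a model of the required kind. There are finitely many conjugacy classes of finite subgroups. Choose $\pi'\le\pi$ normal and of finite index in $\Gamma$, and contained in $\Lambda_{F_0}$ for one $F_0$ in each class. Restricting and conjugating the actions gives a model $Z$ for every $\pi'F_0$. The group $F_0$ acts on the closed aspherical manifold $Z/\pi'$. By the Borel conjecture for hyperbolic groups [BL12], this manifold is homeomorphic to the cover of $M$ by a homeomorphism inducing the identity of $\pi'$. ∎

### Structural overview

We collect the results we use in §2. In §3 we compute the relevant structure spectra and show that their classes die in finite covers. Theorem B is proved in §4. Theorems C and D and Corollary 1.2 are proved in §5.

### Conventions

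Manifolds are topological unless stated otherwise. Pushouts and colimits of spaces are homotopy invariant ones. An action on a *space* is homotopy coherent, with homotopy orbits $(-)_{hG}$, while actions on complexes and manifolds are strict. All $L$-groups carry the trivial orientation character.

## 2 Recollections

### 2.1 Hyperbolic groups

We use the following standard facts [BH99, III.Γ]. Hyperbolic groups have classifying spaces with finite skeleta, and finitely many conjugacy classes of finite subgroups. Normalisers of finite subgroups are quasiconvex, so $H_F$ and $W_F$ are hyperbolic. An element $g$ of infinite order lies in a unique maximal virtually cyclic subgroup $E(g)$, the stabiliser of its pair of endpoints, and $E(g)$ is its own normaliser. The torsion elements fixing both endpoints form a finite normal subgroup of $E(g)$.

Since $\Gamma$ is semifree, the normaliser of any nontrivial subgroup of $F\in\mathcal M$ lies in $H_F$. By maximality, $F$ contains all the torsion of $H_F$.

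**Lemma 2.1.1.** *If $g\in H_F$ has infinite order, then $E(g)\le H_F$. Moreover, $H_F\cap H_{F'}=1$ for $F\ne F'$.*

*Proof.* A power of $g$ centralises $F$, so $F$ fixes both endpoints of $g$. By maximality, $F$ is the finite normal subgroup of $E(g)$ just described. This proves the first claim and shows that $g$ determines $F$. A nontrivial torsion element of $H_F\cap H_{F'}$ lies in $F\cap F'$, which also forces $F=F'$. ∎

**Construction 2.1.2.** Let $X$ be the Rips complex of $\Gamma$ with even parameter $\rho$. For one $F$ in each conjugacy class in $\mathcal M$, let $U_{F,R}\subseteq X$ be the full subcomplex on the vertices within distance $R$ of $H_F$. Put $U_{gFg^{-1},R}=gU_{F,R}$. Let $Y_{F,R}$ be the union of the closed simplices not contained in $U_{F,R}$. The complexes $U_{F,R}$ are $H_F$-cocompact and exhaust $X$. We subdivide barycentrically whenever equivariant cell structures are needed.

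**Lemma 2.1.3.** *There is a $\rho$ such that the following hold for all large $R$. The complexes $X$ and $U_{F,R}$ are contractible, and no nontrivial element of $F$ fixes a point of $Y_{F,R}$. In particular, $H_F$ acts freely on $Y_{F,R}$.*

*Proof.* Quadrilaterals are thin, so once $R$ exceeds the quasiconvexity constant of $H_F$, the vertex set of $U_{F,R}$ is $\kappa$-quasiconvex with $\kappa$ independent of $R$. Take $\rho>4\delta+2\kappa$, where $\delta$ is the constant in the four point condition.

Rips' argument now applies to any $\kappa$-quasiconvex set $A$ of vertices. Fix $a\in A$ and a finite subcomplex with vertices in $A$, and let $v$ be its vertex farthest from $a$. If $d(a,v)\le\rho/2$, the subcomplex lies in a simplex. Otherwise, choose $y$ on a geodesic from $v$ to $a$ with $d(v,y)=\rho/2$, and $y'\in A$ within $\kappa$ of $y$. Every neighbour $u$ of $v$ in the subcomplex satisfies $d(u,y)\le\rho/2+2\delta$, and hence $d(u,y')\le\rho$. So we may homotope $v$ to $y'$, which is closer to $a$. Iterating contracts the subcomplex.

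For $1\ne K\le F$, the normaliser of $K$ acts cocompactly on $X^K$ and lies in $H_F$. So the union of these fixed sets is $H_F$-cocompact, and it misses $Y_{F,R}$ for large $R$. ∎

We fix such a $\rho$ and put $m=\dim X\ge n$.

### 2.2 Structure spectra

Let $\mathbf E$ be nonconnective $K$-theory $\mathbf K$, or quadratic $L$-theory $\mathbf L$ with decoration $\langle-\infty\rangle$. For a space $A$ with fundamental groupoid $\Pi A$, consider the cofibres of the assembly maps
$$\mathcal S^{\mathbf E}(A)=\operatorname{cofib}\big(A_+\wedge\mathbf E(\mathbb Z)\to\mathbf E(\mathbb Z\Pi A)\big),$$
$$\mathcal S^{\mathrm{top}}(A)=\operatorname{cofib}\big(A_+\wedge\tau_{\ge1}\mathbf L(\mathbb Z)\to\mathbf L^h(\mathbb Z\Pi A)\big).$$
We extend these to pairs by taking cofibres. In degrees $1$, $0$ and $j<0$, the homotopy groups of $\mathcal S^{\mathbf K}(BG)$ are $\mathrm{Wh}(G)$, $\widetilde K_0(\mathbb ZG)$ and $K_j(\mathbb ZG)$.

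Finite coverings induce transfers on $\mathcal S^{\mathbf L}$ and $\mathcal S^{\mathrm{top}}$. They are natural for pullbacks of coverings, and compatible with the homology transfer and with restriction in $L$-theory.

**Fact 2.2.1** ([BLR08], [BL12]). Hyperbolic groups and their subgroups satisfy the Farrell–Jones conjecture in $K$- and $L$-theory. By the transitivity principle, their assembly maps [DL98] are equivalences for every family containing the virtually cyclic subgroups.

**Fact 2.2.2** ([Ran79], [Ran92]). A finite oriented Poincaré pair of dimension $n\ge6$ has a total surgery obstruction $s(Q,\partial Q)\in\pi_n\mathcal S^{\mathrm{top}}(Q,\partial Q)$. It vanishes if and only if the pair is homotopy equivalent to a compact manifold with boundary. It is built locally over the simplices of $Q$, so its transfer to a finite cover is the obstruction of that cover.

**Fact 2.2.3** ([Wal99, Thm. 12.1], with [KS77]). Suppose a closed manifold of dimension at least $6$ is homotopy equivalent to the union of finite Poincaré pairs $(Q,E)$ and $(N,E)$ along $E$. If $E\to N$ is an equivalence on fundamental groupoids and all Whitehead groups involved vanish, then the equivalence splits along $E$. In particular, $(Q,E)$ is homotopy equivalent to a compact manifold with boundary.

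**Fact 2.2.4** ([KQS22]). A finitely dominated pair is a Poincaré pair if and only if a given finite cover of it is. The transfer takes fundamental classes to fundamental classes.

### 2.3 Approximate fibrations

If $q\colon E\to N$ is a proper approximate fibration of manifolds and $B\subseteq N$ is open, then $q^{-1}(B)$ is equivalent to the homotopy pullback $B\times_NE$; see [CD77], [HTW90].

**Fact 2.3.1** (Farrell–Lück–Steimle [FLS18]). Let $N$ be a closed aspherical PL manifold and $E$ a closed connected manifold of dimension at least $5$, both with hyperbolic fundamental group. Let $q\colon E\to N$ be $\pi_1$-surjective with finitely dominated homotopy fibre. Then $q$ is homotopic to an approximate fibration if its *tight torsion* vanishes. The tight torsion lies in the cokernel $\mathrm{NWh}(q)$ of the assembly map to $\mathrm{Wh}(\pi_1E)$ for the family of subgroups of $\ker\pi_1(q)$.

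**Fact 2.3.2** (Edwards, Quinn; see [Dav86], [Qui87], [DV09]). A connected ANR homology manifold of dimension at least $5$ is a manifold if it has the disjoint discs property and some nonempty open subset of it is a manifold. In these dimensions, a manifold embedded as a closed, locally $1$-co-connected subset of codimension at least $3$ is locally flat.

## 3 Structure spectra in finite covers

### 3.1 Reduction to dihedral subgroups

For a group $V$ isomorphic to $\mathbb Z$ or to $D_\infty=C_2*C_2$, let $\partial V$ be its set of involutions with the conjugation action, and put $\partial BV=(\partial V)_{hV}$. This is empty for $\mathbb Z$ and is $BC_2\sqcup BC_2$ for $D_\infty$. The following is a variant of computations in [DL24] and [Kre26].

**Proposition 3.1.1.** *Let $(\Lambda,\mathcal N)$ be admissible. Then $\mathcal S^{\mathbf K}(B\Lambda,\mathcal N_{h\Lambda})\simeq0$. Moreover, there is a set of infinite dihedral subgroups $D\le\Lambda$ whose inclusions induce an equivalence*
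$$\bigoplus_D\mathcal S^{\mathbf L}(BD,\partial BD)\xrightarrow{\ \simeq\ }\mathcal S^{\mathbf L}(B\Lambda,\mathcal N_{h\Lambda}).$$

*Proof.* Let $\mathcal V$ be the set of maximal infinite virtually cyclic subgroups of $\Lambda$ which fix no element of $\mathcal N$. A group $V\in\mathcal V$ has no nontrivial finite normal subgroup. Indeed, such a subgroup would lie in some $F\in\mathcal N$, and $V$ would fix $F$. So $V$ is $\mathbb Z$ or $D_\infty$. By Lemma 2.1.1, $V\cap H_F$ is finite for every $F\in\mathcal N$.

Form the $\Lambda$-graph $Z$ with vertex set $\mathcal N\sqcup\mathcal V$ and with one edge from $V$ to $F$ for each involution in $V\cap F$. Let $\mathcal F$ be the family of subgroups which are virtually cyclic or fix an element of $\mathcal N$. We compute $Z^K$ for $K\ne1$.

- If $K$ is finite, it fixes exactly one $F\in\mathcal N$. The set $Z^K$ is the star joining $F$ to those $V$ which contain $K$.
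- If $K\in\mathcal F$ is infinite, then $Z^K$ is a single vertex.
- If $K\notin\mathcal F$, then $Z^K$ is empty.

So $Z\to E_{\mathcal F}\Lambda$ is an equivalence on the fixed points of all nontrivial subgroups.

Let $h$ be the $\Lambda$-homology theory with $h(\Lambda/K)=\mathcal S^{\mathbf E}(BK)$. It vanishes on free orbits, so $h(Z)\simeq h(E_{\mathcal F}\Lambda)$. It is the cofibre of the map from Borel homology to the homology theory of [DL98], so $h(E_{\mathcal F}\Lambda)\simeq h(*)$ by Fact 2.2.1. Excision now gives
$$\mathcal S^{\mathbf E}(B\Lambda,\mathcal N_{h\Lambda})\simeq h(Z,\mathcal N)\simeq\bigoplus_{V\in\mathcal V/\Lambda}\mathcal S^{\mathbf E}(BV,\partial BV).$$
The terms with $V\cong\mathbb Z$ vanish by the Bass–Heller–Swan and Shaneson splittings. For $\mathbf E=\mathbf K$, the dihedral terms vanish because $\mathbb Z$ is regular [Wal78]. ∎

### 3.2 Dihedral classes die under transfer

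**Lemma 3.2.1.** *Let $D=D_\infty$. Every $y\in\pi_j\mathcal S^{\mathbf L}(BD,\partial BD)$ has trivial transfer to all subgroups of sufficiently large finite index.*

*Proof.* Let $D$ act on $\mathbb R$ as the group generated by the reflections in the integers, so that $\partial D=\mathbb Z\subset\mathbb R$. The line is contractible and arises from $\partial D$ by attaching free cells. So for $D'\le D$ of finite index, the target of the transfer is $\pi_j$ of the cofibre of the assembly map
$$\alpha_{D'}\colon H^{D'}(\mathbb R;\mathbf L)\to\mathbf L(\mathbb ZD').$$
If $D'$ is cyclic, this map is an equivalence. If $D'$ is dihedral, its source is the pushout of $\mathbf L(\mathbb ZC_2)\leftarrow\mathbf L(\mathbb Z)\to\mathbf L(\mathbb ZC_2)$.

The two projections $C_2*C_2\to C_2$ show that $\alpha_D$ is injective on homotopy groups. Hence $y$ lifts to some $z\in L_j(\mathbb ZD)$. Enumerate the dihedral subgroups of finite index as $D_1,D_2,\dots$. We must show that the restriction of $z$ lies in the image of $\alpha_{D_i}$ for almost all $i$.

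Write $\mathbb R/D_i=[a_i,b_i]$, with midpoint $m_i$. Then $b_i-a_i=[D:D_i]$ tends to infinity. We model finitely generated free $\mathbb ZD_i$-modules by modules $\mathbb Z[T]$, where $T$ is a free $D_i$-set with finitely many orbits and with an equivariant map to $\mathbb R$. The involution is transposition. The *propagation* of a morphism is the largest distance in $\mathbb R$ between two basis elements linked by a nonzero matrix entry.

Let $\mathcal B$ be the category of sequences of such modules, one for each $i$. Its morphisms are the sequences of uniformly bounded propagation, modulo those which vanish for almost all $i$. Restriction does not change propagation, so the restrictions of $z$ lift to a class in $L_j(\mathcal B)$.

Let $\mathcal B_-\subseteq\mathcal B$ be the full subcategory of sequences supported over $[a_i,m_i+r]$ for some $r$ independent of $i$. Define $\mathcal B_+$ similarly using $[m_i-r,b_i]$, and put $\mathcal B_0=\mathcal B_-\cap\mathcal B_+$. Cutting bases at $m_i+r$ gives Karoubi filtrations $\mathcal B_-\subset\mathcal B$ and $\mathcal B_0\subset\mathcal B_+$ with equivalent quotients. By [CP95, §4], $\mathbf L(\mathcal B)$ is therefore the pushout of
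$$\mathbf L(\mathcal B_-)\leftarrow\mathbf L(\mathcal B_0)\to\mathbf L(\mathcal B_+).$$

Since $b_i-m_i\to\infty$, a morphism of $\mathcal B_-$ preserves the summands lying over the interval $(2a_i-b_i,b_i)$ for almost all $i$. It is thus induced from the stabiliser $C_2$ of $a_i$. In the same way, $\mathcal B_+$ is induced from the stabiliser of $b_i$, and $\mathcal B_0$ from the trivial group, using the summands over $(a_i,b_i)$.

Write $\prod'=\operatorname{colim}_l\prod_{i\ge l}$ for the reduced product. We have constructed a map from the square of the four categories to the reduced product of the squares of free module categories over $\mathbb Z$, $\mathbb ZC_2$, $\mathbb ZC_2$ and $\mathbb ZD_i$. Apply $\mathbf L$, followed by the comparison map $\mathbf L\prod'\to\prod'\mathbf L$. Reduced products of spectra preserve pushouts, so the map $\mathbf L(\mathcal B)\to\prod'\mathbf L(\mathbb ZD_i)$ factors through $\prod'\alpha_{D_i}$. This is what we had to show. ∎

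**Corollary 3.2.2.** *Let $(\Lambda,\mathcal N)$ be admissible, $F_0\le\Lambda$ finite and $x\in\pi_j\mathcal S^{\mathbf L}(B\Lambda,\mathcal N_{h\Lambda})$. Then $x$ has trivial transfer to some finite index subgroup $\Lambda'\le\Lambda$ containing $F_0$.*

*Proof.* By Proposition 3.1.1, $x$ is a finite sum of images of classes $y_D$. Choose $l$ such that each $y_D$ dies in all subgroups of $D$ of finite index at least $l$. Let $t_D$ generate the translation subgroup of $D$. By residual finiteness, there is a finite index subgroup $\pi'\le\pi\cap\Lambda$, normal in $\Gamma$, which contains none of the elements $t_D^{i|F_0|}$ with $1\le i<l$. Put $\Lambda'=\pi'F_0$.

No conjugate of $\Lambda'$ contains $t_D^i$ for $1\le i<l$. So every component of the pullback of $B\Lambda'\to B\Lambda$ to $BD$ has degree at least $l$. The claim follows from the naturality of the transfer. ∎

## 4 Poincaré complements

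### 4.1 The normal sphere at infinity

In this subsection we fix $F\in\mathcal M$ and drop it from the notation. We write $c=n-k\ge3$, and $R$ is always large enough for Lemma 2.1.3.

**Lemma 4.1.1.** *Let $J\le H\cap\pi$ have finite index in $H$, and let $B$ be a $\mathbb ZJ$-module. Let $[X/J]$ be the locally finite class obtained by pulling back the fundamental class of $X/\pi\simeq M$. Cap product with it is an isomorphism*
$$\operatorname{colim}_RH^j(X/J,Y_R/J;B)\xrightarrow{\ \cong\ }H_{n-j}(J;B).\tag{3}$$
*Moreover, naturally in the abelian group $A$,*
$$\operatorname{colim}_R\widetilde H^j(Y_R;A)\cong\begin{cases}A&j=c-1,\\0&\text{otherwise.}\end{cases}\tag{4}$$

*Proof.* The left side of (3) is $H^j_c(X/J;B)=H^j(X/\pi;\mathbb Z\pi\otimes_{\mathbb ZJ}B)$. So (3) is Poincaré duality for $M$ followed by Shapiro's lemma.

Now take the coinduced module $B=\operatorname{Map}(J,A)$. The left side becomes $\operatorname{colim}_RH^j(X,Y_R;A)$, which equals $\operatorname{colim}_R\widetilde H^{j-1}(Y_R;A)$ because $X$ is contractible. The group $J$ embeds in $W$ with finite index, so it is a Poincaré duality group of dimension $k$. Duality and Shapiro's lemma identify the right side with the cohomology $H^{j-c}(1;A)$ of the trivial group. ∎

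**Proposition 4.1.2.** *There are a space $S\simeq S^{c-1}$ with an $H$-action, a number $R_0$, and an equivariant map $\phi\colon Y_{R_0}\to S$ which induces isomorphisms $H^*(S;A)\cong\operatorname{colim}_RH^*(Y_R;A)$ for all abelian groups $A$.*

*Proof.* For a space $K$, put $\Phi(K)=\operatorname{colim}_R\operatorname{Map}(Y_R,K)$. Let $u$ be a generator of $\operatorname{colim}_RH^{c-1}(Y_R;\mathbb Z)\cong\mathbb Z$.

*Step 1: a nonequivariant map.* We lift $u$ through the Postnikov tower of $S^{c-1}$. The obstructions lie in $H^{i+1}(Y_R;\pi_iS^{c-1})$ for $i\ge c$. By (4), each of them dies after increasing $R$. Since $\dim Y_R\le m$, there are only finitely many. We obtain $f\in\Phi(S^{c-1})$ pulling back the generator of $H^{c-1}(S^{c-1})$ to $u$. By the naturality in (4), $f$ induces an isomorphism on cohomology with all constant coefficients.

*Step 2: uniqueness.* We claim that
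$$f^*\colon\operatorname{Map}(S^{c-1},K)\to\Phi(K)$$
is an equivalence for every simply connected $K$. This holds for Eilenberg–MacLane spaces by Step 1. Both sides preserve finite limits, so it holds for simply connected truncated $K$. The general case follows from the uniform bound on $\dim Y_R$.

As $c\ge3$, we may take $K=S^{c-1}$. Let $T\subseteq\Phi(S^{c-1})$ consist of the components which pull back the generator to $\pm u$. Then $T$ is a torsor under $\mathcal G=\operatorname{hAut}(S^{c-1})$, acting by postcomposition. That is, $T_{h\mathcal G}$ is contractible.

*Step 3: equivariance.* The group $H$ acts on the tower $(Y_R)$. It therefore acts on $T$, commuting with $\mathcal G$. By Step 2, the projection $T_{h(\mathcal G\times H)}\to BH$ is an equivalence. An inverse of it consists of two pieces of data. The first is a map $BH\to B\mathcal G$, which defines a sphere $S$ with an $H$-action. The second is a point of $\Phi(S)^{hH}$ whose underlying point lies in $T$.

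Since $BH$ has finite skeleta, $(-)^{hH}$ commutes with filtered colimits of $m$-truncated spaces. So the image of our point in $\Phi(\tau_{\le m}S)^{hH}$ is represented by an equivariant map $Y_{R_0}\to\tau_{\le m}S$. As $Y_{R_0}$ is a free $H$-complex of dimension at most $m$, this map lifts equivariantly to $S$. The lift $\phi$ pulls back the generator to $\pm u$, and the claim follows from (4). ∎

**Corollary 4.1.3.** *Let $K\le H$ be finite or of finite index. For every $\mathbb ZK$-module $B$, the map*
$$\phi^*\colon H^*(S_{hK};B)\to\operatorname{colim}_RH^*(Y_R/K;B)$$
*is an isomorphism. The space $S_{hK}$ is finitely dominated.*

*Proof.* The space $BK$ has finite skeleta, so $H^*(K;-)$ commutes with filtered colimits. The first claim follows by comparing Serre spectral sequences over $BK$.

The space $S_{hK}$ has fundamental group $K$ and a model with finite skeleta. By the first claim, its cohomology with all local coefficients vanishes above degree $m$. So it is finitely dominated by [Wal65]. ∎

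### 4.2 Separating the fixed sets

Choose $S_F$ and $\phi_F$ for one $F$ in each conjugacy class, and extend the choice $\Gamma$-equivariantly over $\mathcal M$. Fix an $R$ for which Lemma 2.1.3 holds and every $\phi_F$ is defined on $Y_{F,R}$. Write $U_F=U_{F,R}$, $Y_F=Y_{F,R}$ and $A_F=U_F\cap Y_F$. All these choices are made before any subgroup of $\Gamma$ is chosen.

**Lemma 4.2.1.** *Every finite subgroup $F_0$ lies in a group $\Lambda$ belonging to an admissible pair $(\Lambda,\mathcal N)$ for which the complexes $U_F$ with $F\in\mathcal N$ are pairwise disjoint.*

*Proof.* There is an $r$ such that $v^{-1}Fv$ lies in the $r$-ball of $\Gamma$ for all $F\in\mathcal M$ and all vertices $v$ of $U_F$. Put $l=|F_0|$. By residual finiteness, there is a finite index subgroup $\pi_0\le\pi$, normal in $\Gamma$, with no nontrivial element of length at most $(2l+1)r$. Put $\Lambda=\pi_0F_0$ and $\mathcal N=\{F\in\mathcal M: F\cap\Lambda\ne1\}$.

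Suppose $F,F'\in\mathcal N$ and that $v$ is a vertex of $U_F\cap U_{F'}$. Consider the set
$$T=v^{-1}\big((F\cup F')\cap\Lambda\big)v.$$
It is symmetric, contains $1$, and lies in the $r$-ball. Its image in $\Gamma/\pi_0$ generates a group of order at most $l$. So each element of $T^{l+1}$ agrees modulo $\pi_0$ with an element of $T^l$. By the choice of $\pi_0$, the two are equal.

Thus $T$ generates a finite group, and so do the nontrivial groups $F\cap\Lambda$ and $F'\cap\Lambda$ together. Semifreeness gives $F=F'$. ∎

### 4.3 Proof of Theorem B

Let $(\Lambda,\mathcal N)$ be as in Lemma 4.2.1. Let $Y\subseteq X$ be the union of the closed simplices which lie in no $U_F$ with $F\in\mathcal N$. Then $Y\cap U_F=A_F$, and $\Lambda$ acts cocompactly on $Y$. The action is free by Lemma 2.1.3 and admissibility. Define a space $\widetilde Q$ with $\Lambda$-action as the pushout of
$$Y\longleftarrow\coprod_{F\in\mathcal N}A_F\xrightarrow{\ \phi\ }\coprod_{F\in\mathcal N}S_F,$$
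and put $(Q,\partial Q)=(\widetilde Q,\coprod S_F)_{h\Lambda}$.

*The square (2) is a pushout.* Coning off each $S_F$ in $\widetilde Q$ gives the same space as coning off each $A_F$ in $Y$. The $U_F$ are contractible, so this space is $X\simeq*$. Now take homotopy orbits. In particular, $\pi_1Q=\Lambda$.

The space $\partial Q$ is finitely dominated by Corollary 4.1.3. The space $Q$ arises from it by attaching the finitely many cells of $(Y,\coprod A_F)/\Lambda$, so it is finitely dominated too.

*Poincaré duality.* Put $\bar\pi=\pi\cap\Lambda$ and $\bar M=X/\bar\pi$. Let $(\bar Q,\partial\bar Q)$ be the cover of $(Q,\partial Q)$ corresponding to $\bar\pi$, and let $\bar N=\mathcal N_{h\bar\pi}$. Then
$$\bar M\simeq\bar Q\cup_{\partial\bar Q}\bar N.\tag{5}$$
The components of $\bar N$ are finite covers of the manifolds $N_F$, and $\partial\bar Q\to\bar N$ is a spherical fibration. So $(\bar N,\partial\bar Q)$ is a Poincaré pair of dimension $n$. We claim that $[\bar M]$ maps to a fundamental class in $H_n(\bar M,\bar Q)=H_n(\bar N,\partial\bar Q)$.

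Consider the component $BJ$ of $\bar N$, where $J=H_F\cap\bar\pi$. The complex $U_F/J$ embeds both in $\bar M$ and in $X/J$. So the class in question is $\phi_*z$, where
$$z\in H_n(U_F/J,A_F/J)=H_n(X/J,Y_F/J)$$
is the restriction of $[X/J]$. Let $\omega$ be the action of $J$ on $H^{c-1}(S_F)$, and let $\tau$ be the Thom class, which generates $H^c(BJ,(S_F)_{hJ};\mathbb Z^\omega)\cong\mathbb Z$. By Corollary 4.1.3 and (3), the map
$$H^c\big(BJ,(S_F)_{hJ};\mathbb Z^\omega\big)\to H_k(J;\mathbb Z^\omega),\qquad\tau\mapsto\phi^*\tau\cap z=\tau\cap\phi_*z,$$
is an isomorphism. Hence $\omega$ is the orientation character of $BJ$, and $\tau\cap\phi_*z$ is a fundamental class of $BJ$. The claim now follows from the Thom isomorphism.

Every local system on $\bar Q$ extends over $\bar M$. Compare the cohomology sequence of $(\bar M,\bar N)$ with the homology sequence of $(\bar M,\bar Q)$ by capping with $[\bar M]$. The five lemma gives $H^*(\bar Q,\partial\bar Q)\cong H_{n-*}(\bar Q)$ for all local coefficients. The boundary $\partial\bar Q$ is Poincaré with the induced class, since it bounds $(\bar N,\partial\bar Q)$. So $(\bar Q,\partial\bar Q)$ is a Poincaré pair.

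By Fact 2.2.4, $(Q,\partial Q)$ is a Poincaré pair as well. It is oriented, because $\Lambda$ acts trivially on $H_n(\bar Q,\partial\bar Q)\cong H_n(\bar M)$.

*Finiteness.* By duality, the chain complex of $\widetilde Q$ is equivalent to the dual of the finite free complex of the pair $(\widetilde Q,\coprod S_F)$. So the finiteness obstruction of $Q$ vanishes. This obstruction is the image of that of $\partial Q$ under
$$\bigoplus_{F\in\mathcal N/\Lambda}\widetilde K_0\big(\mathbb Z[H_F\cap\Lambda]\big)\to\widetilde K_0(\mathbb Z\Lambda),$$
which is an isomorphism by Proposition 3.1.1. Hence $\partial Q$ is finite, and so is the pair. ∎

## 5 Manifold models

### 5.1 Surgery on the complement

Let $(Q,\partial Q)$ be a Poincaré complement for $(\Lambda,\mathcal N)$. The square (2) is a pushout whose vertical maps are equivalences on fundamental groupoids. Therefore
$$\mathcal S^{\mathbf E}(Q,\partial Q)\simeq\mathcal S^{\mathbf E}(B\Lambda,\mathcal N_{h\Lambda}).$$
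This spectrum vanishes for $\mathbf E=\mathbf K$. By the Rothenberg sequences, the relative $L$-groups of $(Q,\partial Q)$ with decorations $h$ and $\langle-\infty\rangle$ then agree. We obtain a cofibre sequence
$$(Q/\partial Q)\wedge\tau_{\le0}\mathbf L(\mathbb Z)\to\mathcal S^{\mathrm{top}}(Q,\partial Q)\to\mathcal S^{\mathbf L}(Q,\partial Q).$$
The homology of $(Q,\partial Q)$ vanishes above degree $n$, and $L_0(\mathbb Z)\cong\mathbb Z$. So there is an exact sequence, compatible with transfers,
$$\pi_{n+1}\mathcal S^{\mathbf L}(Q,\partial Q)\to H_n(Q,\partial Q;\mathbb Z)\xrightarrow{\ \iota\ }\pi_n\mathcal S^{\mathrm{top}}(Q,\partial Q)\to\pi_n\mathcal S^{\mathbf L}(Q,\partial Q).\tag{6}$$

**Lemma 5.1.1.** *If $s(Q,\partial Q)$ maps to zero in $\pi_n\mathcal S^{\mathbf L}(Q,\partial Q)$, then $s(Q,\partial Q)=0$.*

*Proof.* Write $s(Q,\partial Q)=\iota(a)$, and pass to the cover $\bar Q$ corresponding to $\bar\pi=\pi\cap\Lambda$. Pulling back (2) gives a decomposition (5) of a closed manifold. All fundamental groups in it are torsionfree and hyperbolic, so their Whitehead groups vanish. By Facts 2.2.3 and 2.2.2, $s(\bar Q,\partial\bar Q)=0$.

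The group $\bar\pi$ has no dihedral subgroups, so $\mathcal S^{\mathbf L}(\bar Q,\partial\bar Q)\simeq0$ by Proposition 3.1.1. Thus $\iota$ is injective for $\bar Q$, and the transfer of $a$ vanishes. The transfer on $H_n$ takes the fundamental class to the fundamental class, so $a=0$. ∎

*Proof of Theorem C.* Let $x\in\pi_n\mathcal S^{\mathbf L}(B\Lambda,\mathcal N_{h\Lambda})$ be the image of $s(Q,\partial Q)$. Choose $\Lambda'\supseteq F_0$ as in Corollary 3.2.2. If $\Lambda$ contains no involution, then $x=0$ by Proposition 3.1.1, and we take $\Lambda'=\Lambda$.

The corresponding cover is a Poincaré complement for $(\Lambda',\mathcal N)$. Its total surgery obstruction maps to the transfer of $x$, which is zero. Now apply Lemma 5.1.1 and Fact 2.2.2. ∎

### 5.2 Filling in the fixed sets

Assume now that the Poincaré complement $Q$ is a compact manifold with boundary $\partial Q$. Let $E$ be the boundary component belonging to $F\in\mathcal N$. Put $H'=H_F\cap\Lambda=\pi_1E$ and $F'=F\cap\Lambda$. The group $W'=H'/F'$ has finite index in $W_F$, so it is the fundamental group of a finite cover $N'$ of $N_F$.

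**Lemma 5.2.1.** *The projection $H'\to W'$ is induced by an approximate fibration $q\colon E\to N'$.*

*Proof.* There is nothing to show if $N'$ is a point. Otherwise, $|F'|$ is square-free. Let $q$ be any map inducing the projection. Its homotopy fibre is the cover of $E$ with fundamental group $F'$. This cover is finite dimensional. It also has a model with finite skeleta, being the homotopy orbits of $F'$ on a sphere. So it is finitely dominated.

By Fact 2.3.1, it remains to show that $\mathrm{NWh}(q)=0$. The subgroups of $F'$ are exactly the finite subgroups of $H'$. Hence $\mathrm{NWh}(q)$ embeds in the relative group $H_1^{H'}(*,E_{\mathrm{Fin}}H';\mathbf K)$. By Fact 2.2.1 and [LW12, Cor. 2.11], this group is a direct sum over the conjugacy classes of maximal infinite virtually cyclic subgroups of $H'$.

These subgroups have the form $F'\rtimes_\alpha\mathbb Z$, because $W'$ is torsionfree. By the twisted Bass–Heller–Swan theorem, each contributes
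$$NK_1(\mathbb ZF';\alpha)\oplus NK_1(\mathbb ZF';\alpha^{-1}).$$
These twisted Nil groups vanish for groups of square-free order [JR09]. ∎

This is the only use of square-freeness in the article.

*Proof of Theorem D.* The boundary of the universal cover $\widetilde Q$ has one component $\widetilde E_F\simeq S^{c-1}$ for each $F\in\mathcal N$, where $c=n-k_F$. Lifting the maps of Lemma 5.2.1 gives a $\Lambda$-equivariant family of proper approximate fibrations $\tilde q_F\colon\widetilde E_F\to\widetilde N_F$. Put
$$Z=\widetilde Q\cup\coprod_{F\in\mathcal N}\operatorname{Cyl}(\tilde q_F),\qquad\Sigma=\coprod_{F\in\mathcal N}\widetilde N_F\subset Z.$$

*$Z$ is a model.* The group $\Lambda$ acts properly and cocompactly on $Z$, and freely on $Z\setminus\Sigma$. Every point of $\widetilde N_F$ has stabiliser $F\cap\Lambda$. So the fixed set of a nontrivial finite subgroup $K$ is the contractible manifold $\widetilde N_F$, where $F$ is the maximal finite subgroup of $\Gamma$ containing $K$.

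The space $Z$ is contractible, as one sees by pulling back (2) to the universal cover of $B\Lambda$. Being a double mapping cylinder, $Z$ has the equivariant homotopy type of a $\Lambda$-CW complex. Hence it is equivalent to $E_{\mathrm{Fin}}\Lambda$.

*$Z$ is a manifold.* It is a finite dimensional ANR, and $Z\setminus\Sigma$ is an $n$-manifold. A point $x\in\widetilde N_F$ has a basis of contractible neighbourhoods
$$O=\big(\tilde q_F^{-1}(B)\times(1-\varepsilon,1)\big)\cup B,$$
where $B$ is an open ball around $x$ in $\widetilde N_F$. By §2.3, we have
$$O\setminus\Sigma\simeq\tilde q_F^{-1}(B)\simeq S^{c-1},\qquad\tilde q_F^{-1}(B\setminus x)\simeq S^{c-1}\times S^{k_F-1}.$$
Cover $O\setminus x$ by $O\setminus\Sigma$ and the part of $O$ lying over $B\setminus x$. This exhibits $O\setminus x$ as the join $S^{c-1}*S^{k_F-1}=S^{n-1}$. So $Z$ is a homology $n$-manifold.

Since $c\ge3$, the sets $O\setminus\Sigma$ are simply connected. Thus $\Sigma$ is locally $1$-co-connected, and maps of $2$-discs can be pushed off $\Sigma$ by arbitrarily small moves. Two such maps can then be made disjoint by general position in $Z\setminus\Sigma$. By Fact 2.3.2, $Z$ is a manifold and $\Sigma$ is locally flat in it. ∎

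### 5.3 Cubulated groups

*Proof of Corollary 1.2.* Put $\Gamma=\pi\rtimes\langle\varphi\rangle$ and $F=\langle\varphi\rangle$. The normaliser of $F$ is $W\times F$.

Assume (2). The centraliser of $\varphi$ in the given subgroup acts properly and cocompactly on the fixed set of $\varphi$, which is a contractible manifold. Its intersection with $\pi$ has finite index in $W$ and acts freely. This proves (1).

Assume (1). By Agol's theorem [Ago13], $\Gamma$ is virtually compact special. So it is residually finite, and its quasiconvex subgroups are separable and virtually compact special [HW08]. By [MZ16], $\Gamma$ is conjugacy separable, and $W$ and its finite index subgroups are good in the sense of Serre.

We first find a finite index subgroup $W_1\le W$ which is the fundamental group of a closed aspherical PL manifold. In dimensions at most $3$, every manifold is PL. In dimensions at least $5$, goodness kills the Kirby–Siebenmann class in a finite cover, and that cover is PL [KS77].

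Now choose a finite index subgroup $\pi_1\le\pi$, normal in $\Gamma$, with two properties:

- $W\cap\pi_1\le W_1$;
- every element of order $p$ which is not conjugate to a power of $\varphi$ remains so in $\Gamma/\pi_1$.

The first can be arranged because $W_1$ is separable. The second can be arranged by conjugacy separability, as there are only finitely many conjugacy classes of such elements.

Every nontrivial finite subgroup of $\pi_1F$ is then conjugate in $\Gamma$ to $F$. Its Weyl group in $\pi_1F$ is isomorphic to $W\cap\pi_1$. So Theorem A applies to $\pi_1F$, and gives both (2) and the final assertion. ∎
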